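\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Packing Hypertrees into Steiner Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl asked for the largest $s$ such that any hypertrees with $1,2,\ldots,s$ edges can be packed into any Steiner triple system on $m$ vertices. He obtained $s\geq(m+1)/4$, and trivially $s<m/2$. We show that $(1/2-\eps)m$ hypertrees can always be packed, provided that together they have at most $(1-\eps)m$ vertices of linear degree. In particular, every hypertree may have two vertices of arbitrary degree.
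\end{abstract}

\maketitle

\section{Introduction}

Gy\'arf\'as and Lehel~\cite{GL} conjectured that any trees of orders $2,3,\ldots,m$ pack into $K_m$. Bollob\'as~\cite{Bol} packed those of order below $m/\sqrt2$. For large $m$, the conjecture was proved for bounded degrees in~\cite{JKKO} and for degrees at most $cm/\log m$ in~\cite{ABC}. Janzer and Montgomery~\cite{JM} packed linearly many of the largest trees with no restriction on the degrees.

A \emph{hypertree} is a 3-uniform hypergraph built from one vertex by repeatedly adding an edge with one old vertex and two new ones. A \emph{Steiner triple system} is a 3-uniform hypergraph in which each pair of vertices lies in exactly one edge. To \emph{pack} hypertrees into it is to find edge-disjoint copies of them. Elliott and R\"odl~\cite{ER} recorded the following question, in which $T_n$ has $n$ vertices.

\begin{quest}[Frankl]\label{q}
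How large can $s$ be if all hypertrees $T_3,T_5,\ldots,T_{2s+1}$ are to pack into every Steiner triple system on $m$ vertices?
\end{quest}

Frankl showed that $s=(m+1)/4$ is possible, and the order of $T_{2s+1}$ forces $s\leq(m-1)/2$. Later work has concentrated on a single hypertree. Elliott and R\"odl conjectured that every hypertree on $(1-o(1))m$ vertices embeds, and proved this for subdivision trees of bounded degree. After a further case was settled by Arman, R\"odl and Sales~\cite{ARS2}, the conjecture was proved by Im, Kim, Lee and Methuku~\cite{IKLM}. They repeated Question~\ref{q} and observed that their approach packs $m/\mathrm{polylog}\,m$ almost spanning hypertrees.

We show that the trivial upper bound is asymptotically attained unless the hypertrees have, on average, more than two vertices of linear degree.

\begin{theorem}[Main Theorem]\label{main}
For every $\eps>0$ there are $\delta>0$ and $m_0$ with the following property. Let $S$ be a Steiner triple system on $m\geq m_0$ vertices and let $s\leq(1/2-\eps)m$. If the hypertrees $T_3,T_5,\ldots,T_{2s+1}$ have altogether at most $(1-\eps)m$ vertices of degree greater than $\delta m$, then they pack into $S$.
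\end{theorem}

The hypothesis holds if each hypertree has at most two vertices of degree greater than $\delta m$. Thus stars, double stars, paths and binary hypertrees may be mixed in any order. No hypertree has more than $2/\delta$ vertices of degree greater than $\delta m$. Hence the theorem also packs any linear number (depending on $\eps$) of these hypertrees with no condition on their degrees, and it contains the theorem of~\cite{IKLM}. We have not been able to remove the hypothesis, so Question~\ref{q} is not answered in full; see Section~\ref{remarks}.

Large degrees rule out an evenly spread packing. If the $xm$ largest hypertrees are spread evenly, every vertex retains about $(1-3x+3x^2)m/2$ edges. The next hypertree may be a star with about $(1-2x)m/2$ edges, and it does not fit when $x<1/3$. Future centers of stars must therefore be protected from the earlier hypertrees, although those are almost spanning.

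The proof has five parts. First we decompose each hypertree into a small skeleton and pieces of bounded size. Second, we solve a continuous version of the problem, in which one seventh of the host is protected. Third, we place the vertices of large degree and find their stars. Fourth, we embed the skeletons into a reservoir. Finally we embed the pieces of all the hypertrees at once, as a matching in an auxiliary hypergraph. The decomposition and the reservoir follow the approach of~\cite{ER,IKLM,MPS}.

We may assume that $\eps$ is small. The constants satisfy
\[
\eps\gg\xi\gg\tau\gg\eta\gg\gamma\gg\frac1L\gg\zeta\gg\delta_0\gg\delta\gg\frac1m,
\]
and $1/(3\tau)$ is an integer. The notation $O(\cdot)$ hides absolute constants. The letter $C$ stands for constants depending only on $\eps,\xi,\tau,\eta$. Constants $C_L$ may also depend on $\gamma$ and $L$, and constants $K$ on everything except $m$. We write $V=V(S)$, $H_i=T_{2i+1}$, and $x*y$ for the third vertex of the edge through $x$ and $y$.

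\section{Decomposing the Hypertrees}

A \emph{link} is a path of three edges with two specified \emph{ends} at distance three. Its other five vertices are \emph{interior}.

\begin{lemma}\label{split}
Every hypertree $T$ with at most $m/2$ edges has a set $\cB$ of \emph{big} vertices, subhypergraphs $\cC\subset\cK$ called the \emph{core} and the \emph{skeleton}, and a family of links in $\cK$, with the following properties.
\begin{enumerate}
\item Big vertices have degree greater than $\delta m$, and all others have degree at most $\delta_0m$. Also $\cB\subset V(\cC)$, $|V(\cC)|\leq16(|\cB|+1)$ and $|V(\cK)|\leq\gamma m$.
\item The interiors of the links are disjoint from each other and from $\cC$. When the edges of the links are deleted from $T$, each component contains either exactly one component of $\cC$ or exactly one interior vertex, but not both. The ends of the links lie in components of the first sort.
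\item The edges outside $\cK$ form \emph{pieces} and a \emph{remainder}. A piece is a hypertree with at most $L$ edges that meets $\cK$ in a single vertex, its \emph{foot}, which lies in only one of its edges. Pieces are disjoint except for their feet. Each foot is big or \emph{regular}, where a vertex of $\cK$ is regular if it is neither in $\cC$ nor interior to a link of the family.
\item The remainder has at most $\gamma m$ edges and is disjoint from $\cK$. Each of its components is a link with hypertrees attached at its interior vertices. The ends of these links, called \emph{terminals}, are the only vertices shared with the pieces. No terminal is adjacent to a foot.
\end{enumerate}
\end{lemma}

A \emph{bridge} of a subhypergraph $M\subset T$ is a maximal set of edges outside $M$ that is connected through vertices outside $M$. Its \emph{feet} are its vertices in $M$.

\begin{fact}\label{closure}
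For every nonempty $Z\subset V(T)$ and $\ell\geq1$ there is $M\subset T$ with $Z\subset V(M)$ and $|V(M)|\leq8\ell|Z|$ such that each bridge of $M$ has one foot, or two feet at distance greater than $\ell$. Fewer than $4|Z|$ bridges have two feet.
\end{fact}

\begin{proof}
In the vertex--edge incidence tree of $T$, take the smallest subtree $I$ containing $Z$. It has fewer than $|Z|$ branching nodes. Let $Z'$ consist of $Z$, the branching vertices, and all vertices of the branching edges, so that $|Z'|\leq4|Z|$. Apart from the branching edges, $I$ consists of fewer than $|Z'|$ paths between vertices of $Z'$. Form $M$ from $Z'$, the branching edges, and those paths that have at most $\ell$ edges. A path joining two feet of a bridge is one of the omitted paths, and a third foot would put a branching node inside the bridge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
Let $b(\theta)$ count the vertices of degree greater than $\theta m$. Summing over $\theta=\delta_0,\delta_0/2,\delta_0/4,\ldots$ gives $\sum\theta\, b(\theta)\leq\sum_u2\deg(u)/m\leq3$. So some $\theta\in[\delta,\delta_0]$ has $\theta(b(\theta)+1)\leq\gamma^3$. Let $\cB$ consist of the vertices of degree greater than $\theta m$.

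Apply Fact~\ref{closure} with $\ell=2$ to $\cB$ together with one arbitrary vertex, and call the result $\cC$. In each bridge with two feet, choose a link on the path between the feet. This gives (2). Let $X$ consist of $V(\cC)\setminus\cB$ and the interior vertices. Then $|X|\leq36(|\cB|+1)$.

Root $T$, and repeatedly cut at a lowest vertex with more than $(L-1)/2$ edges still below it. This yields a set $Z_0$ of at most $2m/L$ vertices that cuts $T$ into parts with at most $L$ edges. Let $Z$ consist of $Z_0$, $V(\cC)$, $X$ and all neighbors of $X$. Then $|Z|\leq100\gamma^3m$. Apply Fact~\ref{closure} with $\ell=\lceil4/\gamma\rceil$ to obtain $\cK$. An edge with two vertices in $\cK$ belongs to $\cK$. So $\cK$ contains $\cC$, the links, and all edges meeting $X$.

Bridges of $\cK$ with one foot become pieces. In a bridge with two feet, the path between the feet contains at least $1/\gamma$ edge-disjoint links avoiding its first two and last two edges. One of these, with everything attached at its interior vertices, has at most a $\gamma$ fraction of the edges of the bridge. Move it to the remainder. The two parts that are left become pieces.
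\end{proof}

Apply the lemma to each $H_i$, and root each piece at its foot, so that every edge has a parent and two children. A piece with a big foot is \emph{plain} if it is a single edge, and \emph{extended} otherwise. A piece with a regular foot is \emph{ordinary}. An edge of a piece is \emph{light} if it contains no big vertex.

The \emph{mass} of a collection is its size multiplied by $2/m$. Let $\alpha_i$, $\beta_i$ and $\nu_i$ be the masses of the plain pieces, the extended pieces and the light edges of $H_i$. Then
\begin{equation}\label{mass}
\beta_i\leq\nu_i\qquad\text{and}\qquad\alpha_i+\beta_i+\nu_i\leq2i/m.
\end{equation}
A piece with $e$ edges has at least $e+1$ childless vertices, and the first edge of an extended piece contains at most one of them. Hence at least $(\beta_i+\nu_i)m/4$ light edges of $H_i$ have a childless child.

\section{Allocating the Triples}

Put $t_j=1-2j\tau$, and call $j\geq1$ a \emph{period} if $t_j\geq\eps$. Assign $H_i$ to the period $j=\lfloor(1/2-\eps-i/m)/\tau\rfloor+1$. Then $2i/m\leq t_j-\eps$, and each period has at most $\tau m+1$ hypertrees.

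Each edge of $S$ will receive a label in $[0,1]$ at each of its three vertices, and these labels will decide how the edge is used. The next lemma supplies the rule. The function $\sigma$ gives an edge to a star centered at one of its vertices, and the functions $\pi$ set it aside for light edges. Put $\omega=1-\sqrt\tau$.

\begin{lemma}\label{plan}
Suppose that $A_j,B_j,N_j\geq0$ satisfy $B_j\leq N_j$ and $A_j+B_j+N_j\leq\tau t_j$ for every period $j$. Then there are pairwise disjoint sets $a_j,b_j\subset[0,1]$, intervals $P_j,R_j$ with $P_j\cap R_j=\emptyset$ and $\rho_j=|R_j|\in\{0\}\cup[\tau,1/7]$, and nonnegative functions $\sigma,\pi_{j0},\pi_{j1}$ on $[0,1]^3$, with $\sigma$ symmetric in its last two arguments, such that the following hold.
\begin{enumerate}
\item For all $x,y,z$, the sum of $\sigma(x,y,z)$, $\sigma(y,x,z)$, $\sigma(z,x,y)$ and the values of all $\pi_{j\kappa}$ at all six orderings of $x,y,z$ is at most $1$.
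\item $|a_j|\leq A_j/t_j$ and $|b_j|\leq2B_j/t_j$. The integrals of $\sigma$ over $a_j\times[0,1]^2$ and $b_j\times[0,1]^2$ are $\omega A_j$ and $\omega B_j$. For $x\in b_j$, the function $\sigma(x,\cdot,\cdot)$ is a multiple of $\one_{P_j^2}$.
\item The functions $\pi_{j0}$ and $\pi_{j1}$ are multiples of $\one_{P_j^3}$ and $\one_{P_j^2\times R_j}$, with integrals
\[
d_{j0}=\tfrac12\omega\bigl(N_j-2\rho_j(B_j+N_j)\bigr)\qquad\text{and}\qquad d_{j1}=\omega\rho_j(B_j+N_j).
\]
\item $t_j(1-\rho_j)\leq|P_j|+\tau$. Some interval of length $1/3$ lies in every $P_j$ and avoids every $a_j$ and $b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each triple of labels capacity $1$. We hand out this capacity as a time $x$ increases, and write $t=1-2x$. Split $[(j-1)\tau,j\tau]$ into two intervals. On the first put $\alpha=t$ and $n=\beta=0$, choosing its length so that $\int\alpha=A_j$. On the second put $\alpha=0$ and $n=t$, and let $\beta$ be the constant multiple of $t$ with $\int\beta=B_j$. Then $\int n\geq B_j+N_j$, so $\beta\leq n/2$.

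The labels still available at time $x$ form two intervals $R=[r,1/7)$ and $P=[1/7+q,1]$, where $r(0)=q(0)=0$. Put $\rho=|R|$ and $G=|P|$. Let $\chi=1$ if $\rho>0$ and $x<1/3$, and let $\chi=0$ otherwise. The rules are as follows.
\begin{enumerate}
\item[(a)] Each ordered triple in $P^3$ gives capacity to $\pi_{j0}$ at rate $(n-\beta-2\rho\chi n)/(2G^3)$. Each ordered triple in $P^2\times R$ gives capacity to $\pi_{j1}$ at rate $\chi n/G^2$. Thus all triples inside $P$ have the same remaining capacity, which we write as $Y/G^3$.
\item[(b)] While $\rho>0$, put $r'=\alpha/\Delta$, where $\Delta=(1-r)^2-w$ and $w=2\int_0^x\chi n$. Each label $r$ passed in this way joins $a_j$ and takes, through $\sigma$, all remaining capacity of the triples $\{r,y,z\}$ with $y,z\geq r$. The integral of this capacity over $y,z$ is $\Delta$.
\item[(c)] Put $q'=\beta G/Y$, and add the labels passed to $b_j$. Once $\rho=0$, also put $q'=\alpha G/Y$ on the first intervals, and add those labels to $a_j$. Each of these labels takes all remaining capacity of the triples whose other two labels are in $P$. The integral of this capacity is $Y/G$.
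\end{enumerate}

\begin{claim}\label{ode}
While $\rho>0$ we have $\Delta\geq t$ and $Y/G\geq t/2$. Afterwards $Y/G\geq t$. Moreover $r+q\leq x$, and no capacity is exceeded.
\end{claim}

\begin{proof}
As long as $\Delta\geq t$ we have $r'+w'/2\leq1$. Hence $\Delta\geq1-2r-w\geq t$, so this inequality persists. While $\chi=1$ we have $\Delta'\leq-2t$, because $\Delta\leq1-r$. So $\Delta\leq(1+t^2)/2$ during that time.

Put $X=(1-r)^3-(6/7)^3-3\rho w$. The rules give
\[
X'=-3\alpha\one_{\rho>0}-6\rho\chi n,\qquad Y'=-3n+6\rho\chi n-3\alpha\one_{\rho=0}.
\]
Therefore $X+Y=1-3x+3x^2=(1+3t^2)/4$. When $\rho=0$ we have $X=0$, so $Y\geq\sqrt3\,t/2>6t/7\geq Gt$.

When $\chi=1$,
\[
X=3\rho\Bigl(\Delta-\frac{6\rho}7-\frac{2\rho^2}3\Bigr)\leq3\rho\Bigl(\frac{1+t^2}2-\frac{6\rho}7\Bigr)\leq\frac37\Bigl(\frac{1+t^2}2-\frac6{49}\Bigr),
\]
so $Y>0.088+0.535t^2>3t/7$. When $\rho>0$ and $x\geq1/3$, the same bound at time $1/3$ and $X'\leq0$ give $X<0.186$. Then $Y>0.064+0.75t^2>3t/7$. In both cases $Y\geq Gt/2$.

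It follows that $r'+q'\leq(\alpha+2\beta)/t\leq1$. In particular $G\geq6/7-x$. Since $Y>0$, triples inside $P$ are not overused. Rule (a) takes from any other triple at most
\[
\int_0^{1/3}\frac{2(1-2x)}{(6/7-x)^2}\,dx=4\ln\frac{18}{11}-\frac{10}7\Bigl(\frac{21}{11}-\frac76\Bigr)<0.91.\qedhere
\]
\end{proof}

Let $P_j=P(j\tau)$. Let $R_j=R(j\tau)$ if $j\tau\leq1/3$ and $\rho(j\tau)\geq\tau$, and let $R_j$ be empty otherwise. Throughout period $j$ we have $|P_j|\leq G\leq|P_j|+\tau$ and $\rho\chi\leq\rho_j+2\tau$, and always $G\geq5/14$. Restrict $\pi_{j0}$, $\pi_{j1}$ and the part of $\sigma$ on $b_j$ to the sets named in (2) and (3). Their integrals are then at least $1-O(\tau)$ times $d_{j0}/\omega$, $d_{j1}/\omega$ and $B_j$. Scaling the functions down gives (1)--(3), with the bounds on $|a_j|$ and $|b_j|$ following from Claim~\ref{ode}.

For (4), note that $G\geq1-x-\rho\geq t(1-\rho)$, and that $t<1/3<G$ when $x>1/3$. The interval $[2/3,1]$ is never reached.
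\end{proof}

We now choose the numbers to which the lemma is applied. For a big vertex $u$, multiply the masses of its plain and its extended pieces by $1+\xi$, and round them up to positive multiples $\alpha_u,\beta_u$ of $\xi\delta$. In each hypertree this increases $\alpha_i+\beta_i$ by at most $5\xi$. The \emph{class} of $u$ is $c=(j,\alpha_u,\beta_u)$, where $j$ is its period. Suppose that $k$ classes occur, and that class $c$ has $n_c$ members. Put $p_c=(1+\eta)n_c/m+\eta/k$. By the hypothesis of Theorem~\ref{main} we have $\sum p_c<1$, and we give the remaining probability to a \emph{blank} class.

With sums over the classes and the hypertrees of period $j$, put
\[
A_j=\sum p_c\alpha_c,\qquad B_j=\sum p_c\beta_c,\qquad N_j=\frac1m\sum\nu_i+10\xi\tau.
\]
Then $\frac1m\sum\beta_i\leq B_j\leq\frac1m\sum\beta_i+6\xi\tau$, and \eqref{mass} shows that Lemma~\ref{plan} applies.

In each $H_i$ of period $j$, \emph{mark} $\lfloor\rho_j(\beta_i+\nu_i)m\rfloor$ childless vertices lying in distinct light edges. This is possible because $\rho_j<1/4$. A light edge has \emph{kind} $1$ if it has a marked child, and kind $0$ otherwise. Let $n_{i\kappa}$ count the light edges of kind $\kappa$ in $H_i$. The term $10\xi\tau$ ensures that $d_{j\kappa}\geq\xi\tau^2$ and
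\begin{equation}\label{supply}
\sum_{i\text{ in period }j}n_{i\kappa}\leq(1-4\xi)d_{j\kappa}m^2.
\end{equation}
Here and below, kind $1$ is ignored if $\rho_j=0$.

For a class $c$ of period $j$, put $\lambda_c^a=\alpha_c|a_j|/A_j$ and $\lambda_c^b=\beta_c|b_j|/B_j$. Summing over the big vertices of $H_i$ and using \eqref{mass},
\begin{equation}\label{row}
\sum(\lambda^a+\lambda^b)\leq\frac{\alpha_i+2\beta_i+10\xi}{t_j}\leq1-\frac\eps2.
\end{equation}
Let $\mu_c$ be the probability measure that spreads $\lambda_c^a$ uniformly on $a_j$, spreads $\lambda_c^b$ uniformly on $b_j$, and spreads the rest uniformly on the complement $\Omega$ of all the sets $a_{j'},b_{j'}$. For the blank class, let $\mu_c$ be uniform on $\Omega$. Then $\sum p_c\mu_c$ is Lebesgue measure.

When the period $j$ is understood, we put, for every class $c$,
\[
g(c)=\mu_c(P_j)/|P_j|,\qquad h(c)=\mu_c(R_j)/\rho_j.
\]
Both functions have mean $1$ under $(p_c)$. Also $\eps/6\leq g\leq3$ and $h\leq1/\tau$.

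\section{Embedding the Cores}

Consider a multi-hypergraph whose vertices are \emph{tasks} and \emph{resources}. Each edge contains exactly one task and at least one resource, and is called an \emph{option} of that task. When the options are weighted, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the options containing it.

\begin{lemma}\label{round}
For every $r$ and $\theta>0$ there is $\theta'>0$ with the following property. Suppose that options have size at most $r$, tasks have load at least $1$, resources have load at most $1-\theta$, and pairs have load at most $\theta'$. Then some matching covers all tasks.
\end{lemma}

\begin{proof}
We use a case of a theorem of Delcourt and Postle~\cite[Theorem 1.11]{DP}. It says that such a matching exists if $D$ is large in terms of $r$, tasks have degree at least $(1+D^{-1/(20r)})D$, resources have degree at most $D$, and codegrees are at most $\log^2D$.

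Divide the weights by $\theta'$, so that they lie in $[0,1]$. Each option contributes to at most $r^2$ loads of vertices and pairs. By the Beck--Fiala theorem~\cite{BF}, the weights can be rounded to $0$ or $1$ so that each load changes by at most $r^2$. The options rounded to $1$ satisfy the conditions above with $D=(1-\theta)/\theta'+r^2$.
\end{proof}

Give each $y\in V$ a class $c(y)$, independently with probabilities $p_c$. Let $V_c$ be the set of vertices of class $c$, and write $g(y)=g(c(y))$ and $h(y)=h(c(y))$.

\begin{lemma}\label{cores}
With probability $1-o(1)$ there are edge-disjoint embeddings $\psi$ of all the cores such that
\begin{enumerate}
\item the big vertices have distinct images, each in its own class;
\item each vertex of $S$ is the image of at most $100$ other core vertices;
\item each $v\in V$ lies in at most $K\sqrt m$ edges whose other two vertices are images of big vertices of one hypertree.
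\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a core has $e$ edges and components in total. It has $(1+o(1))m^{e-1}$ embeddings with one prescribed image, and at most $Km^{e-2}$ with two. Apply the bounded differences inequality~\cite{JLR} to the number of embeddings with one prescribed image that respect the classes of the big vertices. With probability $1-o(1)$ we obtain the following for a uniformly random class-respecting embedding of any core. A big vertex of class $c$ has each image in $V_c$ with probability $(1+o(1))/(p_cm)$. Any other vertex has each image with probability $(1+o(1))/m$. Two vertices have prescribed images with probability at most $K/m^2$.

Take the cores as tasks, with these probabilities as weights. An embedding uses the following resources: its edges; the images of its big vertices; one of $100$ tokens at the image of each other vertex; and one of $\lceil\sqrt m\,\rceil$ further tokens at $\psi(u)*\psi(u')$ for each pair $u,u'$ of big vertices. The weight is divided equally among the choices of tokens.

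There are at most $24m$ core vertices in total. So the four types of resources have loads at most $o(1)$, $1/(1+\eta)+o(1)$, $1/4$ and $o(1)$. Pairs have load $o(1)$, and Lemma~\ref{round} applies.
\end{proof}

\section{Searching for Disjoint Stars}

The pairs $\{y,v*y\}$ form a perfect matching $M_v$ of $V\setminus\{v\}$. The stars of one hypertree must together form a matching in the union of several $M_v$. Matchings with prescribed numbers of edges from several perfect matchings were studied in~\cite{ARS1}. We need a local random version, which we prove by the swapping method of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}.

\begin{lemma}\label{mix}
Let $M_1,\ldots,M_k$ be edge-disjoint matchings with $k\leq2/\delta$, and let $\lambda_1,\ldots,\lambda_k>0$ have sum at most $1-\eps/2$. There is a random matching in $\bigcup M_l$ that contains each edge of $M_l$ with probability $\lambda_l$. It is determined by independent random variables attached to the vertices and edges, and the presence of an edge depends only on the variables within distance $K$ of it.
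\end{lemma}

\begin{proof}
Start with $N=M_1$, and do the following for $l=2,\ldots,k$. In $N\cup M_l$, delete each vertex with probability $\eps/(20k)$, and then delete all components with more than $K_0$ edges. The components are alternating paths and cycles. So for large $K_0$ and any given $N$, an edge is deleted with probability at most $\eps/(4k)$. In each remaining component, keep the edges of $M_l$ with probability $\lambda_l/(\lambda_1+\cdots+\lambda_l)$, and otherwise keep those of $N$. Call the result $N$.

At the end, each edge of $M_l$ is present with probability at least $(1-\eps/4)\lambda_l/\sum\lambda\geq\lambda_l$. Independent thinning gives equality.
\end{proof}

Independently for each $H_i$, apply Lemma~\ref{mix} to the matchings $M_{\psi(u)}$ of its big vertices, with the probabilities $\lambda^a+\lambda^b$ from \eqref{row}. An edge $e\ni\psi(u)$ now receives a \emph{label} at $\psi(u)$. If $e\setminus\{\psi(u)\}$ was selected, the label is uniform on $a_j$ or on $b_j$, with probabilities proportional to $\lambda^a$ and $\lambda^b$. Otherwise it is uniform on $\Omega$. At any other vertex $y$, the labels are independent with law $\mu_{c(y)}$. Thus every label at every vertex $y$ has law $\mu_{c(y)}$.

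Next we select the \emph{reservoir}. Each edge of $S$ is \emph{reserved} with probability $\eta$, and for each $i$ each vertex is put in a set $W_i$ with probability $\eta$, all independently.

Each unreserved edge is given at most one use, with the probabilities listed in Lemma~\ref{plan}(1) for its three labels.
\begin{itemize}
\item If $\pi_{j\kappa}$ selects it, the corresponding ordered triple of vertices joins the \emph{pool} $E_{j\kappa}$. We put $D_{j\kappa}=(1-\eta)d_{j\kappa}$.
\item Suppose that $\sigma$ gives it to $\psi(u)$, where $u$ is big in $H_i$, and that its other two vertices are outside $W_i$. These form a \emph{plain pair} of $u$ if the label at $\psi(u)$ is in $a_j$, and an \emph{extended pair} if it is in $b_j$.
\end{itemize}
The pairs belonging to $H_i$ are disjoint. A vertex in none of them and outside $W_i$ is \emph{free} for $H_i$.

Put $\alpha'_u=\omega(1-\eta)^3\alpha_u$ and $\beta'_u=\omega(1-\eta)^3\beta_u$. Suppose for the moment that the three labels on an edge are independent, and average over the class of $\psi(u)*y$. Then $y$ lies in an extended pair of $u$ with probability $\beta_u'g(y)$. It lies in a plain pair of $u$ with probability at most $\alpha_u/t_j$, and the mean of this probability over $c(y)$ is $\alpha'_u$. Let $\varphi_i(y)$ be the resulting probability that $y$ is free, which depends only on $c(y)$.

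Lemma~\ref{plan}(4) gives $(1-\rho_j)g+\rho_jh\leq(1+3\tau)/t_j$. Since $\alpha_i+\beta_i+\nu_i\leq t_j-\eps$, it follows that
\begin{equation}\label{room}
\bigl(\nu_i-\rho_j(\beta_i+\nu_i)\bigr)g+\rho_j(\beta_i+\nu_i)h\leq\varphi_i-\eps/2.
\end{equation}

The \emph{densities} of $H_i$ are the constant $1$ and the functions
\[
F_i(y)=\frac{\one[y\text{ is free}]}{\varphi_i(y)},\qquad
U_u(y)=\frac{\one[y\text{ is in an extended pair of }u]}{\beta'_ug(y)},
\]
\[
Q_{i,p}(y)=\eta^{-3}g(p*y)\,\one[\{p,y,p*y\}\text{ is reserved and }y,p*y\in W_i],
\]
where $u$ is big in $H_i$, $p\in V$, and $Q_{i,p}(p)=0$. The \emph{base} of $F_i$ and of $U_u$ is the set of images of the big vertices of $H_i$. The base of $Q_{i,p}$ is $\{p\}$, and that of $1$ is empty.

\begin{lemma}\label{stats}
With probability $1-o(1)$ the following hold, with uniform error terms.
\begin{enumerate}
\item Every big $u$ has $(1+o(1))\alpha'_um/2$ plain and $(1+o(1))\beta'_um/2$ extended pairs.
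\item There are $o(m^2)$ \emph{exceptional} pairs $\{i,i'\}$ with the following property. Let each of $f,f'$ be a density, or a product of densities of $H_i$ and $H_{i'}$ with disjoint bases, where $i\neq i'$ and $\{i,i'\}$ is not exceptional.
\begin{enumerate}
\item $\sum_{y\in V_c}f(y)=p_cm+o(m)$ for every class $c$.
\item For all but $o(m)$ vertices $x$, the sum of $f(y)f'(z)$ over the triples of $E_{j\kappa}$ that have $x,y,z$ in prescribed positions is $D_{j\kappa}g(x)m+o(m)$. If $\kappa=1$ and $x$ is last, $g$ is replaced by $h$.
\end{enumerate}
\item For every $i$, any two vertices are the ends of at least $\eta^8m^2/2$ links with reserved edges and with interior in $W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and at most $8/\delta$ vertices $v$. For $y\in V$ put $z=x*y$, and list the vertices $y,z,v*y,v*z$. Consider those $y$ for which the listed vertices are distinct and differ from $x$. By bounded differences, each pattern of classes on the list occurs its expected number of times, up to $m^{2/3}$. The same holds for the shorter list $y,v*y$. With probability $1-o(1)$ this is true for all choices of $x$ and the $v$ at once. Fix such classes, and then fix the cores.

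The use of an edge, and the value of a density at a vertex, each depend on at most $K$ of the remaining independent variables. Each variable affects at most $K$ uses of edges, and at most $K$ of the values $F_i(y)$ and $U_u(y)$. It affects at most two values of each $Q_{i,p}$. Hence each of the polynomially many sums in (1) and (2) is within $m^{2/3}$ of its expectation. It remains to compute the expectations.

The three labels on an edge are independent unless two of its vertices are images of big vertices of one hypertree. By Lemma~\ref{cores}(3), this excludes at most $K\sqrt m$ edges at any vertex. So for a density $f$ and all but $K\sqrt m$ vertices $y$, the expectation of $f(y)$ is a function of the classes of $y$ and of the vertices $v*y$ with $v$ in the base. Its average over the latter classes is $1$. This proves (2a) for densities, and (1) follows in the same way.

For fixed $i$ and $y$, the values $F_i(y),U_u(y)$ share variables with the corresponding values of at most $K$ other hypertrees. Call $\{i,i'\}$ exceptional if such sharing occurs for more than $\sqrt m$ vertices $y$. There are at most $Km^{3/2}$ exceptional pairs. The value $Q_{i,p}(y)$ depends only on $W_i$ and on whether one edge is reserved. So it is independent of the value at $y$ of a density of $H_{i'}$ with disjoint base, for all but $K$ vertices $y$. Disjoint bases also give disjoint lists $v*y$. This proves (2a) for products.

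For (2b), put $z=x*y$. When $y$ is fixed, $x$ and $z$ determine each other, and similarly when $z$ is fixed. So there are at most $Km$ pairs $(x,y)$ for which the vertices listed above are not distinct, or for which two of $f(y)$, $f'(z)$ and the use of $\{x,y,z\}$ share a variable. Discard the at most $K\sqrt m$ vertices $x$ that occur in more than $\sqrt m$ such pairs. For any other $x$, the expectation of almost every term factorizes. An ordered triple $(v_1,v_2,v_3)$ with independent labels lies in $E_{j\kappa}$ with probability $D_{j\kappa}g(v_1)g(v_2)g(v_3)$, where $h(v_3)$ replaces $g(v_3)$ if $\kappa=1$. Averaging over the classes gives (2b).

Finally, two given vertices are the ends of $(1+o(1))m^2$ links. Each other vertex, and each edge through an end, lies in $O(m)$ of them. Each other edge lies in $O(1)$ of them. Bounded differences now gives (3).
\end{proof}

From now on we fix an outcome satisfying Lemmas~\ref{cores} and~\ref{stats}.

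\section{Embedding the Skeletons}\label{skel}

For $H_i$ in period $j$, define
\[
k_\kappa(p,y,z)=\frac{F_i(y)F_i(z)\,\one[(p,y,z)\in E_{j\kappa}]}{D_{j\kappa}\,g(p)\,m}\leq\frac Cm.
\]
This will be the weight with which a light edge of kind $\kappa$, whose parent is at $p$, sends its children to $y$ and $z$. A marked child is always last.

Choose a kind and one of the two children. For a function $w$ on $V$, let $\Gamma w(y)$ be the sum of $w(p)k_\kappa$ over the triples that have that child at $y$, where $p$ denotes the first vertex of the triple. Let $g^*$ mean $h$ for the last child of kind $1$, and $g$ otherwise. By Lemma~\ref{stats}(2b), for each density $f$ of $H_i$,
\begin{equation}\label{step}
\sum_{y,z}k_\kappa(p,y,z)=1+o(1),\qquad \Gamma(fg)(y)=\bigl(g^*(y)+o(1)\bigr)F_i(y)
\end{equation}
for all but $o(m)$ vertices $p$ and $y$. Call a vertex \emph{atypical} for $H_i$ if it is in the image of its core, or if \eqref{step} fails there for $f=F_i$ or some $f=U_u$. There are $o(m)$ atypical vertices.

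The skeleton determines two quantities that we must control. The first concerns vertices. The \emph{type} of a piece is its isomorphism class as a rooted hypertree with marks and ordered children, together with whether it is ordinary. There are at most $C_L$ types. For an ordinary type $\theta$, let $n_\theta$ count the pieces of that type in $H_i$, and let $w_\theta(p)$ count those whose foot is mapped to $p$. Call $y$ \emph{overloaded} for $H_i$ if, for some $\theta$ and some child of its first edge,
\[
\Gamma w_\theta(y)>\bigl((1+2\eta)g^*(y)n_\theta/m+\zeta g(y)\bigr)F_i(y).
\]

The second concerns edges. Divide the light edges of kind $\kappa$ in $H_i$ according to their parent. Let $n_u$ count those whose parent is $u$, if $u$ is regular, and those whose parent is adjacent to $u$, if $u$ is big. Let $n_*$ count the rest. For a triple in $E_{j\kappa}$ put
\[
\Lambda_i(p,y,z)=(1+3\eta)\Biggl(\sum_{\substack{u\text{ regular}\\ \psi(u)=p}}n_u+\frac{g(p)}m\Bigl(\sum_{u\text{ big}}n_uU_u(p)+(n_*+\eta m)F_i(p)\Bigr)\Biggr)k_\kappa(p,y,z),
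\]
and put $\Lambda_i=0$ on the pools of other periods. The first sum is at most $\delta_0m$, and the rest of the bracket is at most $C_L$. So $\Lambda_i\leq C\delta_0$. A triple is \emph{full} for $H_i$ if $\sum_{i'<i}\Lambda_{i'}>1-\xi$ on it. A vertex is \emph{crowded} for $H_i$ if it lies in more than $\zeta m$ full triples.

\begin{lemma}\label{skeletons}
The embeddings of the cores extend to edge-disjoint embeddings of the skeletons, using reserved edges and vertices of $W_i$, so that for each $i$
\begin{enumerate}
\item no regular vertex is mapped to an atypical or crowded vertex;
\item at most $\zeta m$ vertices are overloaded, and at most $3\zeta^2m$ are crowded.
\end{enumerate}
\end{lemma}

\begin{proof}
Here and in Section~\ref{finish} we use the reservoir for at most $2\gamma m$ edges of each hypertree. When a vertex is mapped to $v\in W_i$, we charge $v$ with the number of its edges that will be embedded in the reservoir. Call $v$ \emph{busy} once its charge exceeds $\sqrt\gamma m$. At most $3\sqrt\gamma m$ vertices become busy, and we map no new vertex to a busy one. Together with Lemma~\ref{cores}, this ensures that each vertex lies in $O(\sqrt\gamma m)$ used edges.

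We treat $H_1,H_2,\ldots$ in turn, and stop if there are ever more than $\zeta^3m^2$ full triples. Until then, at most $3\zeta^2m$ vertices are crowded. While embedding $H_i$ we avoid used edges, its own earlier images, and all busy, atypical and crowded vertices. There are three steps.
\begin{itemize}
\item To add an edge at a vertex with image $p$, choose the new vertices $y$ and $p*y$ with probability proportional to $Q_{i,p}(y)g(y)$ among the permitted choices.
\item To start a new component, choose $p\in V$ uniformly, choose $y$ in the same way, and use only $y$.
\item To add a link between two embedded ends, choose uniformly among the permitted links from Lemma~\ref{stats}(3).
\end{itemize}
By Lemma~\ref{split}(2), the skeleton can be built by these steps. First build the parts containing no interior vertex, then add the links, and then grow the parts attached to the interior vertices.

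The weight $Q_{i,p}(y)g(y)$ is symmetric in $y$ and $p*y$. Its total is $(1+o(1))m$, of which at most $C\sqrt\gamma m$ is not permitted. So, given all earlier choices, a regular vertex is mapped to $y$ with probability at most
\begin{equation}\label{law}
(1+\eta)Q_{i,p}(y)g(y)/m,
\end{equation}
where $p$ is the vertex used in its step. Likewise only $O(\sqrt\gamma m^2)$ links are not permitted. Hence every vertex outside the core has any given image with conditional probability at most $C/m$.

\begin{claim}\label{vertex}
Given the earlier skeletons, with probability at least $1-\zeta$ at most $\zeta m$ vertices are overloaded for $H_i$.
\end{claim}

\begin{proof}
Fix a type $\theta$, a child and a free vertex $y$. A regular vertex that is the foot of $n$ pieces of type $\theta$ contributes at most $Cn/m\leq C\delta_0$ to $\Gamma w_\theta(y)$. So $\Gamma w_\theta(y)$ differs from the sum of the conditional means of these contributions by a martingale of variance at most $C\delta_0$.

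By \eqref{law}, the conditional mean of a contribution is at most $(1+\eta)(n/m)\Gamma(Q_{i,p}g)(y)$. By \eqref{step}, the amounts by which the sums of these means exceed $(1+\eta)g^*(y)F_i(y)n_\theta/m$ add up to $o(m)$ over all $y$. Chebyshev's inequality now bounds the expected number of overloaded vertices by $C_L\delta_0\zeta^{-2}m+o(m)\leq\zeta^2m$. The claim follows from Markov's inequality.
\end{proof}

We draw the skeleton of $H_i$ conditioned on the event in Claim~\ref{vertex}. It remains to prove the following.

\begin{claim}
With positive probability the procedure never stops.
\end{claim}

\begin{proof}
Put $\Lambda_i=0$ after a stop, and fix a pool $E=E_{j\kappa}$. Let $\bar\Lambda_i$ be the expectation of $\Lambda_i$ given the earlier skeletons. The conditioning increases probabilities by a factor of at most $1/(1-\zeta)$. So \eqref{law} gives
\[
\bar\Lambda_i(p,y,z)\leq m_if_i(p)F_i(y)F_i(z),\qquad m_i=\frac{(1+5\eta)(n_{i\kappa}+\eta m)}{D_{j\kappa}m^2}\leq\frac Cm,
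\]
where $f_i$ is a convex combination of densities of $H_i$. If $v$ is outside the image of the core of $H_i$, the coefficient of $Q_{i,v}$ in $f_i$ is at most $C/m$. With sums over period $j$, \eqref{supply} gives $\sum m_i\leq1-3\xi$.

For any such combinations $f_i$, we claim that
\begin{equation}\label{second}
\sum_{(p,y,z)\in E}\Bigl(\sum_im_i\bigl(f_i(p)F_i(y)F_i(z)-1\bigr)\Bigr)^2=o(m^2).
\end{equation}
Expand the square into terms indexed by two hypertrees and one density of each. Suppose the hypertrees are distinct, the pair is not exceptional, and the bases are disjoint. Multiply out the two brackets, and apply Lemma~\ref{stats}(2b) to the sum over $y,z$ and then (2a) to the sum over $p$. Each of the four resulting sums is $D_{j\kappa}m^2+o(m^2)$, so the term is $o(m^2)$.

Every other term is at most $Km^2$, and their coefficients total $o(1)$. Indeed, there are $o(m^2)$ equal or exceptional pairs, and at most $Km$ pairs whose cores have intersecting images. Any other intersection of bases involves a coefficient that is at most $C/m$, for one of at most $K$ vertices $v$. This proves \eqref{second}. So $\sum\bar\Lambda_i\leq1-2\xi$ on all but $o(m^2)$ triples.

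Only the first sum in the definition of $\Lambda_i$ is random. On a fixed triple it contributes at most $C\delta_0$, with conditional mean at most $C/m$. Hence $\sum_i(\Lambda_i-\bar\Lambda_i)$ has variance at most $C\delta_0$, and exceeds $\xi$ with probability at most $C\delta_0$. The expected final number of full triples, over all pools, is therefore at most $C\delta_0m^2+o(m^2)<\zeta^3m^2$.
\end{proof}

This completes the proof of Lemma~\ref{skeletons}.
\end{proof}

\section{Embedding the Pieces}

Call a vertex \emph{bad} for $H_i$ if it is atypical, crowded or overloaded. There are at most $2\zeta m$ bad vertices. A big vertex $u$ is \emph{spoiled} if more than a $\sqrt\zeta$ fraction of its extended pairs contain a bad vertex or form an edge of a core with $\psi(u)$. We \emph{postpone} the extended pieces at spoiled vertices. By Lemma~\ref{stats}(1), a big vertex has more extended pairs than extended pieces. So at most $3\sqrt\zeta m$ pieces of each hypertree are postponed.

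\begin{lemma}\label{pieces}
The embeddings of the skeletons extend, edge-disjointly, to all pieces that are not postponed. The extension uses no reserved edge and no new vertex of $W_i$, and each vertex of $S$ is the image of at most $\lceil\sqrt\gamma m\rceil$ terminals.
\end{lemma}

\begin{proof}
Each big vertex has enough plain pairs for its plain pieces, even after we discard the at most $K$ pairs that meet the image of its core or complete an edge of a core. Embed the plain pieces on these pairs.

The other pieces are the tasks for Lemma~\ref{round}. An option for a piece of $H_i$ is an embedding that agrees with $\psi$ on the foot, uses no edge of a core, and maps no other vertex to a bad vertex. The first edge of an extended piece at $u$ must go to an extended pair of $u$. Each light edge of kind $\kappa$ must go to a triple of $E_{j\kappa}$ that is not full for $H_i$, with free children.

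The weight of an option is the product of $k_\kappa$ over its light edges. For an extended piece, it is also divided by twice the number of extended pairs of $u$. Each vertex of $S$ has $\lceil\sqrt\gamma m\rceil$ \emph{ports}. An option also chooses a port at the image of each of its terminals, and the weight is divided equally among these choices. The resources are the extended pairs, the pool triples, the ports, and the symbols $(i,y)$ with $y$ free for $H_i$.

\emph{Tasks.} Generate an option one edge at a time, starting from the foot. By \eqref{step} and Lemma~\ref{skeletons}(1), each light edge has total weight $1+o(1)$ available. At most $C\zeta$ of this is excluded by bad or repeated vertices, full triples and edges of cores. At most $\sqrt\zeta$ is excluded at the first edge of an extended piece. So each task has load at least $1-\zeta^{1/3}$.

\emph{Resources.} An extended pair has load at most $1-\xi/2$, by the choice of $\beta_u$. A terminal is a child in a light edge, so it has any given image with weight at most $C/m$. There are at most $\gamma m^2$ terminals, so each port has load at most $C\sqrt\gamma$.

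Fix $i$, a type $\theta$ with $n_\theta$ pieces in $H_i$, and a child $x$ in a light edge of that type. We claim that the total weight with which these pieces map $x$ to a vertex $y$ is at most
\begin{equation}\label{marginal}
\bigl((1+3\eta)g^*(y)n_\theta/m+2\zeta g(y)\bigr)F_i(y).
\end{equation}
For a child in the first edge of an ordinary piece, this holds because $y$ is not overloaded. A child in the first edge of one extended piece at $u$ is mapped to $p$ with weight at most $(1+o(1))U_u(p)g(p)/m$, so its own children are covered by \eqref{step} with $f=U_u$. A parent is never marked. Hence for all later children we can apply \eqref{step} with $f=F_i$, and each of the at most $L$ steps changes the bound by a relative error $o(1)$. This proves \eqref{marginal}.

Sum \eqref{marginal} over $\theta$ and $x$. Up to $O(1)$, there are $\rho_j(\beta_i+\nu_i)m$ marked children, out of $\nu_im$ children in light edges. Since $C_L\zeta\leq\eta$, \eqref{room} shows that $(i,y)$ has load at most $1-\eps/3$.

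The same estimates, applied to the parents, show that the pieces of $H_i$ put load at most $\Lambda_i$ on each pool triple. They avoid the triples that are full for $H_i$. So the total load on a triple is at most $1-\xi+C\delta_0$.

\emph{Pairs.} Regard the choice of a port as a separate step in generating an option. Given the earlier steps, any particular resource is chosen with weight at most $K/m$. So a task and a resource, or two resources chosen at different steps, have joint load $o(1)$. Two resources chosen at the same step are among a triple $(p,y,z)$ and the symbols $(i,y)$, $(i,z)$. Any two of these determine both $i$ and the triple, so their joint load is at most $\Lambda_i+o(1)\leq C\delta_0$.

Divide all weights by $1-\zeta^{1/3}$. Options have size $O(L)$, so Lemma~\ref{round} applies with $\theta=\xi/4$. The resulting matching is the required extension.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{finish}

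Decompose the hypertrees by Lemma~\ref{split}, and allocate the triples by Lemma~\ref{plan}. Embed the cores by Lemma~\ref{cores}, the skeletons by Lemma~\ref{skeletons} and the pieces by Lemma~\ref{pieces}. Only the postponed pieces and the remainders are left. Together with the skeleton, they have at most $2\gamma m$ edges in each hypertree.

We embed them greedily into the reservoir, keeping the charges of Section~\ref{skel}. For each $H_i$, first grow the postponed pieces from their feet. All terminals are then embedded, so we can add the links of the remainder. Finally, grow the hypertrees attached to their interior vertices. We always use reserved edges that are still unused, and map new vertices to vertices of $W_i$ that are neither busy nor already used by $H_i$.

Each vertex of $S$ still lies in $O(\sqrt\gamma m)$ used reserved edges. The only uncharged additions come from at most $\lceil\sqrt\gamma m\rceil$ terminals, each with one new edge, and from at most one spoiled vertex, with at most $3\sqrt\zeta m$ new edges.

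By Lemma~\ref{stats}(2a) applied to $Q_{i,p}$, every vertex $p$ lies in at least $\eta^3m/7$ reserved edges whose other two vertices are in $W_i$. Only $O(\sqrt\gamma m)$ of them are unavailable. By Lemma~\ref{stats}(3), any two terminals are joined by at least $\eta^8m^2/2$ suitable links, of which only $O(\sqrt\gamma m^2)$ are unavailable. So every step can be carried out, and the hypertrees are packed. \qed

\section{Concluding Remarks}\label{remarks}

The hypothesis on the number of vertices of large degree was used only to obtain $\sum p_c<1$, that is, to give each big vertex an image of its own. Lemma~\ref{plan} holds for all hypertrees.

Without the hypothesis, some vertices of $S$ must be centers of large stars in several hypertrees. Lemma~\ref{mix} would then have to work with matchings from which some edges have already been taken. Its loss is proportional to the fraction of missing edges, which is more than the largest hypertrees can afford. We expect that this is a defect of the method only.

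\begin{conj}
For every $\eps>0$ and all sufficiently large $m$, any hypertrees $T_3,T_5,\ldots,T_{2s+1}$ with $s\leq(1/2-\eps)m$ pack into any Steiner triple system on $m$ vertices.
\end{conj}

\begin{thebibliography}{99}

\bibitem{ABC} P. Allen, J. B\"ottcher, D. Clemens, J. Hladk\'y, D. Piguet and A. Taraz, \emph{The tree packing conjecture for trees of almost linear maximum degree}, arXiv:2106.11720.

\bibitem{ARS1} A. Arman, V. R\"odl and M. T. Sales, \emph{Colourful matchings}, arXiv:2102.09633.

\bibitem{ARS2} A. Arman, V. R\"odl and M. T. Sales, \emph{Every Steiner triple system contains an almost spanning $d$-ary hypertree}, arXiv:2105.10969.

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{Bol} B. Bollob\'as, \emph{Some remarks on packing trees}, Discrete Math. 46 (1983), 203--204.

\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen, \emph{Multi-budgeted matchings and matroid intersection via dependent rounding}, Proc. SODA 2011, 1080--1097.

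\bibitem{DP} M. Delcourt and L. Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

\bibitem{ER} B. Elliott and V. R\"odl, \emph{Embedding hypertrees into Steiner triple systems}, arXiv:1804.08191.

\bibitem{GL} A. Gy\'arf\'as and J. Lehel, \emph{Packing trees of different order into $K_n$}, Combinatorics (Keszthely, 1976), North-Holland, 1978, 463--469.

\bibitem{IKLM} S. Im, J. Kim, J. Lee and A. Methuku, \emph{A proof of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems}, arXiv:2208.10370.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JM} B. Janzer and R. Montgomery, \emph{Packing the largest trees in the tree packing conjecture}, arXiv:2403.10515.

\bibitem{JKKO} F. Joos, J. Kim, D. K\"uhn and D. Osthus, \emph{Optimal packings of bounded degree trees}, J. Eur. Math. Soc. 21 (2019), 3573--3647.

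\bibitem{MPS} R. Montgomery, A. Pokrovskiy and B. Sudakov, \emph{Embedding rainbow trees with applications to graph labelling and decomposition}, J. Eur. Math. Soc. 22 (2020), 3101--3132.

\end{thebibliography}

\end{document}
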